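# A Short Reduction from Set Cover to Subgraph Isomorphism with a Tree Pattern

Claude

*Autonomous unpublished manuscript*

## Abstract

In the kTree problem, one must decide whether an undirected graph contains a given $k$-vertex tree as a subgraph. Krauthgamer and Trabelsi [STACS 2019] proved that a $(2-\varepsilon)^k$-time algorithm for kTree would yield a $(2-\delta)^n$-time algorithm for Set Cover on $n$ elements, up to polynomial factors. We give a short proof of their theorem, valid for every $\delta<\varepsilon$. It uses no gadgets and no restriction on the sizes of the sets. The pattern is the cover itself, drawn as a tree of depth two rooted at its largest set, and correctness follows by counting one side of a bipartite graph.

A second, independent argument shows that the reduction can run in polynomial time and output a single instance, whose pattern has bounded degree.

## 1 Introduction

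Subgraph Isomorphism asks for a *copy* of a pattern graph $T$ in a host graph $G$, that is, an injective map $V(T)\to V(G)$ that sends edges to edges. We consider kTree, the case where both graphs are undirected and $T$ is a tree on $k$ vertices. Color-coding solves it in time $O^*(2^{O(k)})$ [AYZ95], and a randomized algorithm of Koutis and Williams takes time $O^*(2^k)$ [KW16]. The notation $O^*(\cdot)$ suppresses factors polynomial in the input length.

An instance of Set Cover consists of a ground set $N$ of $n$ elements and a collection $M$ of $m$ subsets of $N$, and we seek the fewest members of $M$ that cover $N$. Dynamic programming does this in time $O^*(2^n)$. Krauthgamer and Trabelsi [KT17, KT19] showed that improving the base $2$ for kTree would improve it for Set Cover. We reprove their theorem in Section 2, in the following slightly sharper form.

**Theorem 1.1.** *Let $c'>c\ge 1$ be constants. An $O^*(c^k)$-time algorithm for kTree yields an $O^*((c')^n)$-time algorithm for Set Cover on $n$ elements and $m$ sets.*

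The original statement follows by taking $c=2-\varepsilon$ and $c'=2-\varepsilon/2$, where we may assume $\varepsilon\le1$.

The obstacle is that the graphs are undirected, so a pattern vertex meant for a set might land on an element. Krauthgamer and Trabelsi single this out as the main difficulty [KT19]. To overcome it, they first eliminate large sets by dynamic programming. They then add four special vertices, each with many pendant leaves, to both graphs, and locate their images by a case analysis of degrees and distances.

Two observations replace all of this. First, if the pattern is rooted at the largest set of the cover, then the root's degree exceeds that of every other set. This costs nothing, because the root's leaves are elements that had to be covered anyway. Second, the root need not be mapped to its intended vertex. The host is bipartite, and once the root is on the correct side, counting shows that every element is covered.

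Like the original, this proof guesses the shape of the pattern. Section 3, which is not needed for Theorem 1.1, shows that the guessing can be removed too.

**Theorem 1.2.** *Fix an integer $g\ge2$. The question whether $t$ sets suffice to cover $n$ elements reduces in polynomial time to one kTree instance with $k\le(1+3/g)n+O(g^2)$. Its pattern has maximum degree at most $g+3$ and depends only on $n$ and $g$.*

**Prior Work.** The closest work is [KT17] and its merged version [KT19], which contains essentially the same reduction and extends it to partial covers. I know of no other proof of their theorem. Section 2 borrows their idea of representing a cover by stars of guessed sizes. They count the guesses using the Hardy–Ramanujan estimate for integer partitions, whereas a cruder binomial bound suffices here. Like them, we merge sets into groups by the "powering" technique of Cygan et al. [CDL+16]. The incidence graph with one vertex joined to all the sets appears in the reduction to Steiner Tree in [CDL+16]. In Section 3, laying out a cover along a path and using new elements as tags are both in the spirit of Kamma and Trabelsi's reduction to paths in hypergraphs [KaT18].

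The theorem was originally motivated by the Set Cover Conjecture [CDL+16], which concerns sets of bounded size. Two recent preprints refute that conjecture, relying on new subexponential algorithms for satisfiability [CMZ26, KKN26]. Their algorithms handle sets of at most logarithmic size. To my knowledge, no $O^*((2-\delta)^n)$-time algorithm is known for sets of arbitrary size, which is the setting of Theorem 1.1. The proofs below use no external results.

## 2 Reduction to kTree

This section proves Theorem 1.1. It suffices to decide, given $t$, whether there is a cover by at most $t$ sets. Indeed, the optimum is found by trying every $t$, and an optimal cover is found by discarding sets one at a time whenever the optimum stays the same. We may assume $1\le t\le\min\{n,m\}$, since a minimal cover has at most $\min\{n,m\}$ sets. Our reductions are deterministic. If the kTree algorithm is randomized, we repeat each call polynomially many times and take the majority.

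**Lemma 2.1.** *Given a Set Cover instance and an integer $3\le t\le m$, one can list at most $m\binom{n+t}{t}$ instances of kTree, in polynomial time per instance, such that a cover by at most $t$ sets exists if and only if one of them is a yes-instance. Each has $k=n+t$ and a host with at most $n+m$ vertices.*

To derive the theorem, we only need to make $t$ a small fraction of $n$.

*Proof of Theorem 1.1.* Fix an integer $g$ so large that $c\,(8cg)^{1/g}\le c'$. Adding a new element together with its singleton set, and raising $t$ by one, preserves both the answer and the bound $t\le\min\{n,m\}$. After at most $3g$ such steps, $t=gs$ for an integer $s\ge3$.

Now replace $M$ by the collection of all unions of at most $g$ of its members. The new collection contains $M$ and has polynomial size. It has a cover by at most $s$ sets exactly when $M$ has a cover by at most $t$ sets. Apply Lemma 2.1 to it with budget $s\le n/g$. By the binomial theorem,

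$$\binom{n+s}{s}\le g^{s}\left(1+\frac1g\right)^{n+s}\le g^{n/g}e^{2n/g}\le(8g)^{n/g}.$$

Solving all the listed instances therefore takes time $O^*\big((8g)^{n/g}\,c^{\,n+n/g}\big)\le O^*((c')^n)$. ∎

For the lemma, picture a cover by $t$ sets as a tree on $n+t$ vertices. The largest set is the root, the other sets are its children, and every element hangs from one set that contains it, with priority given to the root. We guess the root and the shape of this tree.

*Proof of Lemma 2.1.* For each $R\in M$, let $M_R$ consist of the other sets in $M$ of size at most $|R|$. The host $G_R$ has vertex set $\{r\}\cup M_R\cup N$, where $r$ represents $R$. Its edges are as follows.

- The vertex $r$ is joined to every element of $R$ and to every set in $M_R$.
- Each set $S\in M_R$ is joined to every element of $S\setminus R$.

This graph is bipartite, with sides

$$A=\{r\}\cup(N\setminus R)\qquad\text{and}\qquad B=M_R\cup\{x:x\in R\}.$$

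Every vertex of $B$ has degree at most $|R|+1$.

For each sequence $\alpha=(p_1,\dots,p_{t-1})$ of nonnegative integers with sum $n-|R|$, define a pattern $T_\alpha$. Its root has $|R|$ leaf children and $t-1$ further children, called *centers*, and the $i$-th center has $p_i$ leaf children. Thus $T_\alpha$ has $n+t$ vertices. We list all pairs $(G_R,T_\alpha)$. For each $R$, their number is $\binom{n-|R|+t-2}{t-2}\le\binom{n+t}{t}$.

Suppose there is a cover by at most $t$ sets. As $t\le m$, we can extend it to exactly $t$ sets $R,S_1,\dots,S_{t-1}$, with $R$ a largest one. Assign each element of $N\setminus R$ to some $S_i$ that contains it, and let $p_i$ be the number of elements assigned to $S_i$. Map the root to $r$, its $|R|$ leaf children to the elements of $R$, the $i$-th center to $S_i$, and that center's children to the elements assigned to $S_i$. This is a copy of $T_\alpha$ in $G_R$.

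Conversely, consider any copy of some $T_\alpha$ in $G_R$. The root has degree $|R|+t-1>|R|+1$, so it is mapped into $A$. Since $G_R$ is bipartite, so are its grandchildren. The root and its grandchildren are $1+n-|R|=|A|$ vertices, so they occupy all of $A$. Each of them is adjacent to a center, hence every $x\in N\setminus R$ is adjacent to the image of a center. But the neighbors of $x$ are sets that contain $x$. The sets among the images of the $t-1$ centers therefore cover $N\setminus R$, and adding $R$ gives a cover by at most $t$ sets. ∎

## 3 Reduction to a Single Instance

This section proves Theorem 1.2. With $g$ large enough that $c^{1+3/g}\le c'$, it gives a second proof of Theorem 1.1. The idea is to write a cover as a list of length $n$ and cut it into blocks of equal length, so that the pattern no longer depends on the sizes of the sets.

*Proof of Theorem 1.2.* Let $b=g(g+1)-1$. By adding at most $2b$ duplicates of one element, we may assume $N=[n]$ with $n=qb$ and $q\ge2$.

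**From covers to paths.** Consider triples $(x,S,j)$ with $x\in S\in M$ and $j\in[t]$. Call a sequence of triples *valid* if its elements $x$ are distinct and, from each triple to the next, either $j$ increases or both $j$ and $S$ stay the same. A valid sequence of length $n$ covers $N$ using at most $t$ sets. Conversely, a cover by at most $t$ sets gives such a sequence: go through its sets in order, listing the newly covered elements of each.

Define a graph $H$ with a *node* $(i,\sigma)$ for every level $i\in[q]$ and every valid sequence $\sigma$ of length $b$. Join $(i,\sigma)$ to $(i+1,\sigma')$ whenever the concatenation $\sigma\sigma'$ is valid. There are at most $q(nmt)^b$ nodes. The *label* of $(i,\sigma)$ is the set consisting of the $b$ elements of $\sigma$ and the new element $n+i$.

A path of $q$ nodes with pairwise disjoint labels visits each level once, because of the new elements. It therefore visits the levels in order, and its blocks concatenate to a valid sequence of length $n$. Conversely, cutting such a sequence into $q$ blocks gives such a path. It remains to detect this path.

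**From paths to trees.** Given a graph $F$ whose nodes have labels of size $g(g+1)$, construct $F^*$ as follows.

- Subdivide every edge twice.
- Add one vertex for each element that occurs in some label.
- Split each node's label into $g+1$ parts of size $g$. For each part, add a new vertex, called a *hub*, adjacent to that node and to the elements of the part.

Let $P$ be a path of $q$ nodes with pairwise disjoint labels, and output the host $H^*$ and the pattern $P^*$. The pattern is a tree of maximum degree at most $g+3$, and its number of vertices is

$$q+2(q-1)+q(g+1)+q(b+1)\le n+q(g+5)\le(1+3/g)\,n.$$

A $q$-node path in $H$ with pairwise disjoint labels gives a copy of $P^*$ by construction.

Conversely, consider any copy of $P^*$ in $H^*$. The nodes of $P$ have degree at least $g+2$ in $P^*$, while hubs and subdivision vertices have degree at most $g+1$. Hence nodes are mapped to nodes or elements. The images of two consecutive nodes are joined by a path of three edges. Without its subdivision vertices, $H^*$ is bipartite, with all nodes and elements on one side. So this odd path passes through a subdivision vertex, and must be an entire subdivided edge. Thus $P$ is mapped to a path in $H$.

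Finally, the hubs of $P^*$ have degree $g+1>2$, so they are not mapped to subdivision vertices. The $g+1$ hubs of a node therefore occupy all the hubs of its image, and their leaves occupy the whole label of that image. Since the map is injective, the labels along the path are pairwise disjoint. ∎
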